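\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\newcommand{\Trace}{\mathrm{Tr}\,}
\newcommand{\tev}{\;\hbox{TeV}}
\newcommand{\gev}{\;\hbox{GeV}}
\newcommand{\hc}{\hbox{H.c.}}

\begin{document}
\title{Tuned Multi-Higgs-Doublet Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether extra Higgs doublets can cancel the one-loop and the leading two-loop quadratic divergences separately, so that the cancellation holds for any cutoff. In the Two-Higgs-Doublet Model (2HDM) with a standard Higgs boson this is impossible, for arbitrary Yukawa couplings and CP phases. We derive a sharp lower bound on the two-loop coefficient, which limits the natural cutoff to about $5\tev$. We then show that the cancellation is possible, for all scalars, with three flavour multiplets of nine doublets and no new fermions or gauge bosons. This model has a $125\gev$ Higgs boson, perturbative couplings and a stable tree-level vacuum, and it accommodates the observed quark and charged-lepton masses and CP violation. The remaining three-loop quadratic correction stays below $m_h^2$ up to a cutoff of about $34\tev$.
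\end{abstract}

\section{Introduction}

The aim of this work is to remove the leading quadratic divergences through two loops by enlarging only the Higgs sector of the Standard Model (SM), without adjusting the couplings to a particular cutoff $\Lambda$. Veltman's one-loop correction~\cite{Veltman} can be written as
\begin{equation}
|\delta m_h^2|=\frac{\Lambda^2}{8\pi^2}\,|\Gamma|,\qquad
\Gamma=\frac{3}{v^2}\left(m_h^2+2m_W^2+m_Z^2-4m_t^2\right).
\label{sm}
\end{equation}
It overtakes $m_h^2$ near $\Lambda=0.6\tev$. With a second doublet the one-loop divergences can be cancelled~\cite{NW}.

Grzadkowski and Osland~\cite{GO1,GO2} included the two-loop term $\Lambda^2\ln\Lambda$ in the type II 2HDM and estimated that the cutoff rises to $2.5\tev$ or more, depending on the lightest scalar mass. They required the \emph{sum} of the two terms to vanish, which happens at one value of $\Lambda$. After the Higgs discovery the one-loop conditions were studied again for two doublets~\cite{CK,BL,DK} and for three~\cite{CC}, and ref.~\cite{CC} proposed the case of general Yukawa couplings for further study. The highest cutoff we know of that takes the higher logarithms into account is $5.3\tev$. It was obtained by Chowdhury and Eberhardt~\cite{CE} from fits of the CP-conserving models with softly broken $Z_2$.

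A cancellation independent of $\Lambda$ requires that the scale derivative of $\Gamma$ vanish together with $\Gamma$. This requirement is an old one~\cite{INW,JJ}. For the 2HDM it was noted by Chakraborty and Kundu~\cite{CK}, whose solutions do not satisfy it. To our knowledge no solution has been given in a model that adds only doublets to the SM.

We will first show why the usual models fail, and find the best that the general 2HDM can do. The derivation points to a way out, namely many doublets that share the same fermions. We will use it to construct a model in which both terms vanish for every scalar.

\section{The $N$-Higgs-Doublet Model}

Consider doublets $\Phi_1,\dots,\Phi_N$ with a general quartic potential $V$, coupled to the three SM families by
\begin{equation}
-\mathcal L_Y=\sum_i\left(\bar q_LY^u_i\tilde\Phi_iu_R+\bar q_LY^d_i\Phi_id_R+\bar\ell_LY^e_i\Phi_ie_R\right)+\hc
\end{equation}
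The field-dependent fermion mass matrices are $M_q=(\sum_iY^u_i\tilde\Phi_i,\sum_iY^d_i\Phi_i)$ and $M_e=\sum_iY^e_i\Phi_i$. Subscripts $a,b,c$ on $V$ denote derivatives with respect to the $4N$ real fields $\phi_a$. A hermitian $N\times N$ matrix $X$ defines a real symmetric one through $\Phi^\dagger X\Phi=\frac12X_{ab}\phi_a\phi_b$.

\subsection{Quadratic divergences}

The one-loop coefficient is the matrix $\Gamma=L+G-2T$, where
\begin{equation}
\Phi^\dagger L\Phi=\tfrac12V_{aa},\qquad G=\tfrac14(9g^2+3g'^2),\qquad
\Phi^\dagger T\Phi=3\,\Trace M_q^\dagger M_q+\Trace M_e^\dagger M_e .
\end{equation}
We split $T=T_u+T_d+T_e$ according to the type of fermion. The quantities $\Gamma_i$ of ref.~\cite{GO1} equal $v^2\Gamma_{ii}/4$. Let a dot stand for $16\pi^2\,d/d\ln\mu$ at one loop. The recursion of Einhorn and Jones~\cite{EJ} gives the leading logarithms in the scalar mass matrix:
\begin{equation}
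\delta m^2=\frac{\Lambda^2}{16\pi^2}\left(\Gamma+\dot\Gamma\,t+\tfrac12\ddot\Gamma\,t^2+\cdots\right),\qquad t=\frac{\ln(\Lambda/\mu)}{16\pi^2}.
\label{series}
\end{equation}
As in refs.~\cite{GO1,GO2}, we keep only these terms. The condition imposed there is $\Gamma+\dot\Gamma t=0$. Here we require
\begin{equation}
\Gamma=0\qquad\hbox{and}\qquad\dot\Gamma=0 .
\label{cond}
\end{equation}

The one-loop evolution equations~\cite{CEL,MV,FLS} are, with $\gamma=T-G$,
\begin{align}
\dot V={}&\tfrac12V_{ab}V_{ab}+\gamma_{ab}\phi_bV_a-6\,\Trace(M_q^\dagger M_q)^2-2\,\Trace(M_e^\dagger M_e)^2\nonumber\\
&+\tfrac38(3g^4+g'^4-2g^2g'^2)\Big(\sum_i\Phi_i^\dagger\Phi_i\Big)^2+\tfrac32g^2g'^2\sum_{ij}|\Phi_i^\dagger\Phi_j|^2,
\label{rgeV}\\
\dot Y^u_i={}&-C_uY^u_i+\sum_jT_{ij}Y^u_j+\tfrac12A_qY^u_i+Y^u_iB_u-2\sum_kY^d_kY^{d\dagger}_iY^u_k .
\label{rgeY}
\end{align}
Here $A_f=\sum_iY^f_iY^{f\dagger}_i$, $A_q=A_u+A_d$ and $B_f=\sum_iY^{f\dagger}_iY^f_i$. For $Y^d$ one exchanges $u\leftrightarrow d$ and transposes $T$. For $Y^e$ one also transposes $T$, replaces $A_q$ by $A_e$ and drops the last term. The gauge terms are
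\begin{gather}
C_u=8g_3^2+\tfrac94g^2+\tfrac{17}{12}g'^2,\qquad C_d=C_u-g'^2,\qquad C_e=\tfrac94g^2+\tfrac{15}4g'^2,\\
\dot g_3=-7g_3^3,\qquad \dot g=\tfrac16(N-20)g^3,\qquad \dot g'=\tfrac16(N+40)g'^3 .
\end{gather}

To obtain $\dot L$ we apply $\frac12\partial_c\partial_c$ to (\ref{rgeV}). The first two terms give $Q+R[L+\gamma]+\{\gamma,L\}$, with
\begin{equation}
\Phi^\dagger Q\Phi=\tfrac12V_{abc}V_{abc},\qquad \Phi^\dagger R[X]\Phi=X_{ab}V_{ab}.
\end{equation}
The first two terms of (\ref{rgeY}) contribute $4\sum_fC_fT_f-4T^2$ to $-2\dot T$. When $\Gamma=0$ we have $L=2T-G$, and $T^2$ cancels against $\{\gamma,L\}$. Therefore, for $\Gamma=0$,
\begin{equation}
\dot\Gamma=Q+R[W]+2G^2-6GT+4\sum_fC_fT_f-\mathcal Y+K_N,\qquad W\equiv3T-2G .
\label{master}
\end{equation}
The second line of (\ref{rgeV}) and $\dot G$ add up to
\begin{equation}
K_N=\tfrac14(21N-51)g^4+\tfrac92g^2g'^2+\tfrac14(7N+43)g'^4 .
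\end{equation}

The matrix $\mathcal Y$ collects the remaining terms quartic in the Yukawa couplings. If $\Phi_i$ does not couple to both up and down quarks, then
\begin{align}
\mathcal Y_{ii}={}&\sum_{f=u,d}\left[18\,\Trace(Y^f_iY^{f\dagger}_iA_q)+36\,\Trace(Y^{f\dagger}_iY^f_iB_f)\right]\nonumber\\
&+6\,\Trace(Y^e_iY^{e\dagger}_iA_e)+12\,\Trace(Y^{e\dagger}_iY^e_iB_e).
\label{Y}
\end{align}
Two thirds of each coefficient come from (\ref{rgeV}). There the Laplacian contracts $M$ with a neighbouring $M^\dagger$, which gives $A$ or $2B$, each in two ways. The other third comes from $\frac12AY+YB$ in (\ref{rgeY}). All other contributions need both $Y_i^u$ and $Y_i^d$ to be non-zero.

As a check, take $N=1$ and only the top coupling $y$. Then (\ref{master}) becomes $126y^4-84Gy^2+8G^2+12C_uy^2+K_1$, which is also what the SM beta functions give directly.

\subsection{Two doublets}
\label{two}

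We use the basis in which only $\Phi_1$ has a vacuum expectation value:
\begin{align}
V={}&\tfrac12Z_1|\Phi_1|^4+\tfrac12Z_2|\Phi_2|^4+Z_3|\Phi_1|^2|\Phi_2|^2+Z_4|\Phi_1^\dagger\Phi_2|^2\nonumber\\
&+\left[\tfrac12Z_5(\Phi_1^\dagger\Phi_2)^2+(Z_6|\Phi_1|^2+Z_7|\Phi_2|^2)\Phi_1^\dagger\Phi_2+\hc\right].
\end{align}
We neglect all fermion masses but $m_t$, so that $Y_1^u=\mathrm{diag}(0,0,y)$. The couplings $Y_2^f=\rho^f$ are arbitrary complex matrices. We assume only that
\begin{equation}
Z_2\ge0,\qquad Z_1\le\tfrac13(4y^2-G).
\label{hyp}
\end{equation}
The first inequality is necessary for positivity. The second holds for a SM-like Higgs boson, for which $Z_1\simeq m_h^2/v^2=0.26$, while the right-hand side is about $0.8$ at the weak scale and $0.5$ at $4\tev$.

With $p=2Z_3+Z_4$, the conditions $\Gamma=0$ read
\begin{equation}
3Z_1+p=6y^2-G,\qquad 3Z_2+p=2T_{22}-G,\qquad 3(Z_6+Z_7)=2T_{12},
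\label{v2}
\end{equation}
where $|T_{12}|=3y|\rho^u_{33}|$. Thus (\ref{hyp}) means that $T_{22}\ge(G+p)/2$ and $p\ge2y^2$. The terms needed in (\ref{master}) are
\begin{align}
Q_{11}&=18Z_1^2+3p^2+9Z_4^2+18|Z_5|^2+54|Z_6|^2+18|Z_7|^2,\label{Q11}\\
R[W]_{11}&=6Z_1(9y^2-2G)+2p(3T_{22}-2G)+36\,\mathrm{Re}(Z_6T_{12}^*),\\
\mathcal Y_{11}&=54y^4+18y^2\sum_j\left(|\rho^u_{3j}|^2+|\rho^d_{3j}|^2+2|\rho^u_{j3}|^2\right)\nonumber\\
&\le54y^4+12y^2T_{22}+18y^2|\rho^u_{33}|^2 .
\label{Y11}
\end{align}
The last step uses $T_{22}\ge3\,\Trace(\rho^u\rho^{u\dagger}+\rho^d\rho^{d\dagger})$. After eliminating $Z_7$ with (\ref{v2}), the terms containing $Z_6$ and $Z_7$ become
\begin{equation}
72\left|Z_6+\tfrac1{12}T_{12}\right|^2+\tfrac{15}2|T_{12}|^2\ \ge\ \tfrac{135}{2}\,y^2|\rho^u_{33}|^2 ,
\end{equation}
which outweighs the last term of (\ref{Y11}). Dropping this surplus and the terms in $Z_4^2$ and $|Z_5|^2$, we find
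\begin{align}
\dot\Gamma_{11}\ge{}&18Z_1^2+6Z_1(9y^2-2G)+3p^2-4Gp+6(p-2y^2)T_{22}\nonumber\\
&+2G^2-18Gy^2+12C_uy^2-54y^4+K_2 .
\end{align}
The coefficient of $T_{22}$ is non-negative, so we may replace $T_{22}$ by $(G+p)/2$. Substituting $p=6y^2-G-3Z_1$ then gives
\begin{equation}
\dot\Gamma_{11}\ge72\left(Z_1-y^2+\tfrac3{16}G\right)^2+54y^4+(96g_3^2+8g'^2-57G)\,y^2+\tfrac{207}{32}G^2+K_2 .
\label{bound}
\end{equation}

This bound is sharp for every $Z_1$ that obeys (\ref{hyp}). Equality holds for $Z_3=p/2$ and $|\rho^u_{23}|^2=(G+p)/6$, with all other $Z_{i\ne1}$ and $\rho^f$ entries zero. This point solves (\ref{v2}) and has $V\ge0$ for $Z_1\geq 0$. Experimental constraints can only raise the minimum.

Since $K_2\ge-\frac49G^2$ and $54y^4+6G^2\ge36Gy^2$, the right-hand side of (\ref{bound}) exceeds $(96g_3^2-21G)y^2$. This is positive for $g_3^2>0.22\,G$, and at TeV scales $g_3^2\simeq G\simeq1$. Hence \emph{no 2HDM obeying (\ref{hyp}) satisfies the conditions (\ref{cond})}.

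For numerical values we adopt throughout
\begin{equation}
g^2=\tfrac25,\qquad g'^2=\tfrac2{15},\qquad\hbox{so that}\quad G=1,
\label{ew}
\end{equation}
which is accurate to a few per cent at TeV scales. Near $4\tev$ one has $y^2\simeq0.65$ and $g_3^2\simeq0.98$, and (\ref{bound}) gives $\dot\Gamma_{11}\ge54$.

The bound limits the cutoff. We compare $\delta m_h^2$ with $m_h^2$, as in refs.~\cite{KM,GO2}. A cutoff is only defined up to a factor of order one, so we call $\Lambda_*$ natural if
\begin{equation}
|\delta m_h^2|\le m_h^2\qquad\hbox{for all}\quad\Lambda_*/2\le\Lambda\le\Lambda_* .
\label{nat}
\end{equation}
Let $\Gamma$ vanish at $\mu=\xi_0\Lambda_*$ and put $\xi=\Lambda/\Lambda_*$. In the alignment limit, and at the leading two-loop order,
\begin{equation}
|\delta m_h^2|=\frac{2\dot\Gamma_{11}\Lambda_*^2}{(16\pi^2)^2}\;\xi^2\left|\ln(\xi/\xi_0)\right| .
\end{equation}
Define $s=0.278$ by $se^{s+1}=1$. If $\xi_0\le e^{-s/2}$, then $\xi^2|\ln(\xi/\xi_0)|\ge s/2$ at $\xi=1$. If $\xi_0\ge e^{-s/2}$, the same inequality holds at $\xi=e^{-(1+s)/2}=0.53$. For $\xi_0=e^{-s/2}$ the maximum over the interval is exactly $s/2$. The largest natural cutoff is therefore
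\begin{equation}
\Lambda_*=\frac{16\pi^2m_h}{(s\,\dot\Gamma_{11})^{1/2}}\le5.1\tev .
\label{five}
\end{equation}
This is close to the numerical result of ref.~\cite{CE}, which was based on a different criterion. Equation (\ref{five}) shows that CP violation and general Yukawa couplings cannot improve on it.

\subsection{Natural flavour conservation}

Adding more doublets does not help if each of $u_R$, $d_R$ and $e_R$ couples to only one of them~\cite{GW}. Let $x_f=\Trace A_f$. From $\Trace R[W]=2\,\Trace(LW)$ and $Q\ge0$, the trace of (\ref{master}) obeys
\begin{equation}
\Trace\dot\Gamma\ge12\,\Trace T^2-20G\,\Trace T+4\sum_fC_f\Trace T_f-\Trace\mathcal Y+N(6G^2+K_N).
\end{equation}
Here $\Trace T=3x_u+3x_d+x_e$ and $\Trace T^2\ge9x_u^2+9x_d^2+x_e^2$. Moreover,
\begin{equation}
\Trace\mathcal Y=54\,\Trace(A_u^2+A_d^2)\pm36\,\Trace(A_uA_d)+18\,\Trace A_e^2 .
\end{equation}
The upper sign follows from (\ref{Y}). The lower sign is the SM one, and applies when a single doublet couples to all quarks.

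We now use $\Trace(A_fA_{f'})\le x_fx_{f'}$ and $54(x_u^2+x_d^2)-36x_ux_d\ge48x_u^2$. For $N\ge3$, $g_3^2\ge0.85$ and the couplings (\ref{ew}), this gives
\begin{equation}
\Trace\dot\Gamma\ge48x_u^2+34.6\,x_u+33\,x_d+21-6x_e^2-14.4\,x_e .
\end{equation}
The right-hand side is positive for $x_u\ge0.55$ and $x_e\le2$. The assumed bounds on $g_3^2$ and $x_u$ hold up to about $25\tev$. Unless the tau Yukawa coupling exceeds $\sqrt2$, the conditions (\ref{cond}) thus fail for every $N\ge3$ and every quartic potential.

\section{The flavour-symmetric model}

In (\ref{master}) the positive QCD term must be overcome, and $\mathcal Y$ is the natural candidate. By (\ref{Y}) it grows when several doublets couple to the same fermion. At the same time $Q$ decreases when the quartic couplings are spread over many fields.

We therefore introduce three $3\times3$ matrices of doublets $U$, $D$ and $E$, so that $N=27$, with
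\begin{equation}
-\mathcal L_Y=y_u\,\bar q_{Li}\tilde U_{ij}u_{Rj}+y_d\,\bar q_{Li}D_{ij}d_{Rj}+y_e\,\bar\ell_{Li}E_{ij}e_{Rj}+\hc
\label{yuk}
\end{equation}
The flavour group $U(3)^5$ will be broken only by scalar mass terms. The use of one doublet per fermion pair, with universal Yukawa couplings, is taken from the ``scalar democracy'' of Hill, Machado, Thomsen and Turner~\cite{HMTT}; see also~\cite{PZ}. They introduced it to account for fermion masses, and left the naturalness of the scalar masses aside.

Let $r_u=\sum_{ij}U_{ij}^\dagger U_{ij}$, and similarly $r_d$ and $r_e$. At a reference scale $\mu_0$ we choose
\begin{equation}
V=\tfrac12\sum_{I,J}\lambda_{IJ}\,r_Ir_J,\qquad I,J=u,d,e .
\label{pot}
\end{equation}

\subsection{Quadratic divergences}

The three multiplets are inequivalent irreducible representations of $U(3)^5$. The $27\times27$ matrix $\Gamma$ therefore reduces to three numbers $\Gamma_I$, and so does $\dot\Gamma$. Define $P_{IJ}$ by $\frac12\sum_{a\in J}V_{aa}=\sum_IP_{IJ}r_I$. Each multiplet has 36 real components, so
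\begin{equation}
P_{II}=19\lambda_{II},\qquad P_{IJ}=18\lambda_{IJ}\quad(I\ne J).
\end{equation}

In this section $x_I=y_I^2$. Then $T_I=(3x_u,3x_d,x_e)$, and all $A_I$ and $B_I$ equal $3x_I$ times the unit matrix. Equation (\ref{Y}) gives
\begin{equation}
\mathcal Y_u=162x_u^2+54x_ux_d,\qquad \mathcal Y_d=162x_d^2+54x_ux_d,\qquad \mathcal Y_e=54x_e^2 .
\end{equation}
Applying (\ref{Q11}) to each of the other 26 doublets, we get $Q_I=114\lambda_{II}^2+108\sum_{J\ne I}\lambda_{IJ}^2$. The conditions (\ref{cond}) are now six equations:
\begin{align}
\Gamma_I={}&\sum_JP_{IJ}+G-2T_I=0,\label{c1}\\
\dot\Gamma_I={}&2\sum_JP_{IJ}W_J+\Big(\tfrac6{19}P_{II}^2+\tfrac13\sum_{J\ne I}P_{IJ}^2\Big)\nonumber\\
&+2G^2+(4C_I-6G)T_I-\mathcal Y_I+K_{27}=0 .
\label{c2}
\end{align}

\subsection{Allowed couplings}

The couplings $x_u$ and $\lambda_{uu}$ are fixed by the top and Higgs masses. At $\mu_0=25\tev$ we take (\ref{ew}) and
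\begin{equation}
g_3^2=0.85,\qquad x_u=0.58,\qquad\lambda_{uu}=0.125 .
\label{in}
\end{equation}
These values will be matched to the SM in section~\ref{cp}. They give $C_I=(7.8889,\,7.7556,\,1.4)$, $K_{27}=21.9111$ and $P_{uu}=2.375$.

Seven couplings remain for six equations, and we set $P_{ue}=0$. With $z=P_{de}$, the equations (\ref{c1}) are solved by
\begin{equation}
P_{ud}=0.105,\qquad P_{dd}=6x_d-1.105-z,\qquad P_{ee}=2x_e-1-z .
\end{equation}
The first of the equations (\ref{c2}) is then linear:
\begin{equation}
\dot\Gamma_u=30.5409-29.43\,x_d=0,\qquad x_d=1.037747 .
\end{equation}
With this value the other two become
\begin{align}
\dot\Gamma_d&=-21.0084-21.9141z+0.6491z^2+6zx_e,\\
\dot\Gamma_e&=28.2269+19.3110z+0.6491z^2-7.2632zx_e-15.6632x_e-40.7368x_e^2 .
\end{align}

The equation $\dot\Gamma_d=0$ determines $x_e$ as a continuous function of $z<0$. At $z=-1.03$ it gives $x_e=0.3644$ and $\dot\Gamma_e=+0.64$. At $z=-1.04$ it gives $x_e=0.3981$ and $\dot\Gamma_e=-0.84$. An exact solution lies in between, at $z=-1.03436$ and $x_e=0.37917$. The couplings there are
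\begin{equation}
(y_u,y_d,y_e)=(0.762,\,1.019,\,0.616),\qquad
\lambda=\begin{pmatrix}0.1250&0.0058&0\\0.0058&0.3240&-0.0575\\0&-0.0575&0.0417\end{pmatrix}.
\label{sol}
\end{equation}
Thus \emph{the one-loop and the leading two-loop quadratic divergences of all 27 doublets vanish, for any $\Lambda$}.

The leading minors of $\lambda$ are $0.125$, $0.040$ and $0.0013$, so the quartic potential is positive at $\mu_0$. Tree-level unitarity in scalar scattering requires the eigenvalues of $P$ and the couplings $\lambda_{IJ}$ to be less than $8\pi$ in modulus. They are all below $7.3$, the largest row sum of $|P_{IJ}|$.

The solution does not depend on the precise inputs. The equations were solved in triangular order, with $\partial\dot\Gamma_u/\partial x_d\ne0$, and the remaining Jacobian is
\begin{equation}
\det\frac{\partial(\dot\Gamma_d,\dot\Gamma_e)}{\partial(z,x_e)}=\det\begin{pmatrix}-20.98&-6.21\\15.21&-39.04\end{pmatrix}\ne0 .
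\end{equation}
By the implicit function theorem, solutions with positive $\lambda$ exist for all inputs near (\ref{ew}) and (\ref{in}), and for all small $P_{ue}$. For the same reason, higher-order corrections to the six conditions can be absorbed order by order in the couplings. This includes the regulator-dependent two-loop term without a logarithm, provided the regulator respects $U(3)^5$.

\subsection{Fermion masses and CP violation}
\label{cp}

Mass terms do not enter (\ref{c1}) and (\ref{c2}), so we are free to choose them. Let $n=(n_u,n_d,n_e)$ be a unit vector with 27 complex components. Define the doublet $h=\sum_in_i^*\Phi_i$ and the constants $\bar r_I=|n_I|^2v^2/2$. We complete (\ref{pot}) to
\begin{equation}
V_{\rm tot}=\tfrac12\sum_{I,J}\lambda_{IJ}(r_I-\bar r_I)(r_J-\bar r_J)+M^2\left(r_u+r_d+r_e-h^\dagger h\right).
\end{equation}
Both terms are non-negative. The second vanishes only if $\Phi_i=n_ih$ for all $i$, and the first then requires $h^\dagger h=v^2/2$. The global minimum is therefore neutral, and unique up to gauge transformations.

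The fermion mass matrices are
\begin{equation}
m_u=y_uv\,n_u^*/\sqrt2,\qquad m_d=y_dv\,n_d/\sqrt2,\qquad m_e=y_ev\,n_e/\sqrt2 .
\end{equation}
They are arbitrary apart from the normalization $|n|=1$, which sets $x_u$ equal to the squared top coupling to better than $10^{-3}$. The vector $n$ is the only complex parameter, so the Kobayashi--Maskawa phase originates entirely in the scalar potential. In the type II model the cancellation conditions suppress scalar CP violation at large $\tan\beta$~\cite{GO1}. Here they put no restriction on the phases of $n$.

For $M\gg v$ there are 26 doublets of mass $M$. Below $M$ the theory is the SM with doublet $h$ and quartic term $\frac12\lambda_h(h^\dagger h)^2$, where $\lambda_h\simeq\lambda_{uu}$. We take $M=10\tev$. At $\mu_0$, equations (\ref{rgeV}) and (\ref{rgeY}) give
\begin{equation}
\dot x_u=x_u(15x_u+3x_d-2C_u)=-2.299,\qquad\dot\lambda_h=-2.52 .
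\end{equation}
Running down to $M$, that is by $t=-0.0058$, we obtain $x_u=0.59$, $g_3^2=0.91$ and $\lambda_h=0.14$. Within a few per cent these are the SM values at $10\tev$ for the measured top mass and $m_h=125\gev$~\cite{But}.

Let $J_i$ be the fermion bilinear that couples to $\Phi_i$ in (\ref{yuk}), and $J_h$ the one that couples to $h$. Exchange of the heavy doublets generates the operator $(\sum_iJ_i^\dagger J_i-J_h^\dagger J_h)/M^2$. Its first term is $U(3)^5$ invariant, and its second is built from the SM Yukawa couplings. The induced corrections to the couplings of $h$ are proportional to the mass matrices. No flavour-changing neutral currents therefore arise at tree level at order $1/M^2$. All deviations from the SM at low energies are suppressed by $1/M^2$; we have not fitted them to data.

\subsection{The cutoff}

The first surviving term in (\ref{series}) is the three-loop one. Since $h$ lies almost entirely in $U$, we need $\ddot\Gamma_u$.

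Running generates flavour-symmetric quartic terms that are not of the form (\ref{pot}). The part of them orthogonal to (\ref{pot}) does not contribute to $P_{IJ}$, and it enters $Q$ only quadratically. Also, (\ref{master}) differs from the general expression for $\dot\Gamma$ by terms proportional to $\Gamma$, whose derivatives vanish at our solution. We may therefore differentiate (\ref{c2}) directly.

Applying the Laplacian of multiplet $J$ to (\ref{rgeV}) gives
\begin{equation}
\dot P_{uJ}=2(P^2)_{uJ}+2(\gamma_u+\gamma_J)P_{uJ}+c_J .
\end{equation}
With $\kappa=\frac32(3g^4+g'^4)$ and $P_{ue}=0$, the last terms are
\begin{align}
c_u&=\tfrac6{19}P_{uu}^2+\tfrac19P_{ud}^2-108x_u^2+8\kappa+\tfrac94(3g^4+2g^2g'^2+g'^4),\nonumber\\
c_d&=\tfrac29P_{ud}^2-36x_ux_d+9\kappa,\qquad c_e=9\kappa .
\end{align}
At the solution (\ref{sol}) we find
\begin{gather}
\dot P_{uJ}=(-8.882,\,-12.555,\,6.503),\qquad W_J=(3.220,\,7.340,\,-0.862),\nonumber\\
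\dot x_d=1.863,\qquad\dot G=1.138,\qquad\dot C_u=-79.52,\qquad\dot K_{27}=45.61 .
\end{gather}
These numbers satisfy $\sum_J\dot P_{uJ}+\dot G-6\dot x_u=0$, which confirms $\dot\Gamma_u=0$.

The derivative of the first term in (\ref{c2}) is $-252.7-106.1$, from $\dot P$ and $\dot W$ respectively. The term in brackets gives $-14.2$, and the second line gives $-188.8$. Hence $\ddot\Gamma_u=-562$, and
\begin{equation}
|\delta m_h^2|=\frac{562}{(16\pi^2)^3}\,\Lambda^2\ln^2\frac{\Lambda}{\mu_0}.
\end{equation}
This is less than $m_h^2$ when $\Lambda|\ln(\Lambda/\mu_0)|<10.46\tev$. For $\Lambda<\mu_0$ the left-hand side is at most $\mu_0/e=9.2\tev$, and for $\Lambda>\mu_0$ it reaches the limit at $34\tev$. The criterion (\ref{nat}) is thus met with
\begin{equation}
\Lambda_*\simeq34\tev .
\end{equation}
We have neglected higher logarithms, for which $|t|<0.003$ in the interval (\ref{nat}).

This estimate, like those of refs.~\cite{GO1,GO2}, concerns only the terms proportional to $\Lambda^2$. The heavy doublets also shift $m_h^2$ by about $0.05\,M^2\ln(\Lambda/M)$. For $M=10\tev$ this is much larger than $m_h^2$, so the mass parameters must still be tuned. What the model removes is the quadratic sensitivity to the cutoff.

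\section{Summary}

We have studied whether additional Higgs doublets can cancel the one-loop and the leading two-loop quadratic divergences independently of the cutoff. In the general 2HDM with a SM-like Higgs boson they cannot. The two-loop coefficient obeys the sharp bound (\ref{bound}), and the natural cutoff is at most about $5\tev$. With natural flavour conservation and a moderate tau coupling, the cancellation fails for any larger number of doublets as well.

It succeeds when the doublets form three flavour multiplets. We gave an explicit solution with perturbative couplings and a stable tree-level vacuum, which accommodates the Higgs mass, the charged-fermion masses and the quark mixing matrix with its phase. Its leading quadratic divergence appears at three loops, and the cutoff inferred from it is about $34\tev$, against $2.5\tev$ in ref.~\cite{GO1} and $5.3\tev$ in ref.~\cite{CE}. The smallest number of doublets that allows the cancellation lies between 3 and 27 and remains to be determined.

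\section*{References}
\begin{thebibliography}{99}
\bibitem{Veltman} Veltman M J G 1981 {\it Acta Phys. Polon.} B {\bf 12} 437
\bibitem{NW} Newton C and Wu T T 1994 {\it Z. Phys.} C {\bf 62} 253
\bibitem{GO1} Grzadkowski B and Osland P 2010 Tuned Two-Higgs-Doublet Model, arXiv:1012.2201
\bibitem{GO2} Grzadkowski B and Osland P 2009 Tempered Two-Higgs-Doublet Model, arXiv:0910.4068
\bibitem{CK} Chakraborty I and Kundu A 2014 {\it Phys. Rev.} D {\bf 90} 115017, arXiv:1404.3038
\bibitem{BL} Biswas A and Lahiri A 2015 {\it Phys. Rev.} D {\bf 91} 115012, arXiv:1412.6187
\bibitem{DK} Darvishi N and Krawczyk M 2017 arXiv:1709.07219
\bibitem{CC} Chakrabarty N and Chakraborty I 2018 arXiv:1801.05272
\bibitem{CE} Chowdhury D and Eberhardt O 2015 {\it JHEP} {\bf 11} 052, arXiv:1503.08216
\bibitem{INW} Inami T, Nishino H and Watamura S 1982 {\it Phys. Lett.} B {\bf 117} 197
\bibitem{JJ} Jack I and Jones D R T 1990 {\it Phys. Lett.} B {\bf 234} 321
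\bibitem{EJ} Einhorn M B and Jones D R T 1992 {\it Phys. Rev.} D {\bf 46} 5206
\bibitem{CEL} Cheng T P, Eichten E and Li L F 1974 {\it Phys. Rev.} D {\bf 9} 2259
\bibitem{MV} Machacek M E and Vaughn M T 1984 {\it Nucl. Phys.} B {\bf 236} 221; 1985 {\it Nucl. Phys.} B {\bf 249} 70
\bibitem{FLS} Ferreira P M, Lavoura L and Silva J P 2010 {\it Phys. Lett.} B {\bf 688} 341, arXiv:1001.2561
\bibitem{KM} Kolda C and Murayama H 2000 {\it JHEP} {\bf 07} 035
\bibitem{GW} Glashow S L and Weinberg S 1977 {\it Phys. Rev.} D {\bf 15} 1958
\bibitem{HMTT} Hill C T, Machado P A N, Thomsen A E and Turner J 2019 Scalar Democracy, arXiv:1902.07214
\bibitem{PZ} Porto R A and Zee A 2008 {\it Phys. Lett.} B {\bf 666} 491
\bibitem{But} Buttazzo D {\it et al.} 2013 {\it JHEP} {\bf 12} 089, arXiv:1307.3536
\end{thebibliography}

\end{document}
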